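\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]
\newcommand{\calh}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\etal}{{\it et~al.}}

\title{Steiner Transitive-Closure Spanners of the Hypergrid:\\
A Short Proof of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em Steiner $k$-transitive-closure-spanner} (Steiner $k$-TC-spanner) of a
poset is a directed graph, possibly with extra vertices, that joins every element
to every larger element by a path of at most $k$ edges and creates no new
comparabilities. Berman, Bhattacharyya, Grigorescu, Raskhodnikova, Woodruff and
Yaroslavtsev proved that a Steiner 2-TC-spanner of the directed hypergrid $[m]^d$
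needs $\Omega(m^d(\ln m-1)^d/(4\pi)^d)$ edges.

We give a self-contained proof of this theorem in less than a page, with $\pi$ in
place of $4\pi$. The proof gives signed weights to pairs of grid points. The
weights are the Fourier coefficients of a bounded function, so orthogonality
alone limits the weight that can be routed through one vertex. Separately, we
show that the constant $\pi$ is optimal, and we give a short deterministic proof
of the lower bound of the same authors for $k\geq 3$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Transitive-closure spanners were defined in~\cite{BGJRW} to unify constructions
from property testing, access control and data structures; see~\cite{Ras} for a
survey. They record the reachability relation of a directed graph with few edges
and short paths. We study the version in which auxiliary vertices are allowed.

\begin{definition}[Steiner TC-spanner~\cite{BBGRWY}]\label{def:spanner}
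Let $G=(V,E)$ be a directed graph. A directed graph $H=(V_H,E_H)$ with
$V_H\supseteq V$ is a {\bf Steiner $k$-TC-spanner} of $G$ if, for all $u,v\in V$,
it has a path of at most $k$ edges from $u$ to $v$ when $v$ is reachable from $u$
in $G$, and no path from $u$ to $v$ otherwise. The members of $V_H\setminus V$
are its {\em Steiner vertices}. If there are none, $H$ is a
{\bf $k$-TC-spanner}.
\end{definition}

Let $S_k(G)$ be the least number of edges in a Steiner $k$-TC-spanner of $G$. The
main theorem of Berman \etal~\cite[Theorem~1.1]{BBGRWY} concerns the directed
hypergrid $\calh_{m,d}$, which is the set $[m]^d=\{1,\dots,m\}^d$ ordered
coordinatewise. It states that
\begin{equation}\label{eq:old}
S_2(\calh_{m,d})=\Omega\Big(\frac{m^d(\ln m-1)^d}{(4\pi)^d}\Big).
\end{equation}
For fixed $d$, this matches the upper bound of~\cite{BGJJRW} up to a constant
factor. Our goal is a proof of~\eqref{eq:old} that is as simple as possible.

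\subsection{Our Results}\label{sec:results}
\paragraph{The lower bound for the hypergrid.}
Write $h_m=1+\frac12+\dots+\frac1m$.

\begin{theorem}\label{thm:main}
For all $m\geq2$ and $d\geq1$, every Steiner 2-TC-spanner of $\calh_{m,d}$ has at
least $\displaystyle\frac{m^d(h_m-1)^d}{\pi^d+1}$ edges.
\end{theorem}

Since $h_m-1>|\ln m-1|$ for all $m\geq 2$, Theorem~\ref{thm:main}
implies~\eqref{eq:old}, uniformly in $m$ and $d$, with a factor of $4^d/2$ to
spare.

The proof is a double count. A pair $(u,v)$ gets weight $\prod_j 1/(v_j-u_j)$, or
zero if $u$ and $v$ agree in some coordinate. One integration by parts shows that
{\em every} product set $A\times B$ has weight at most $\pi^d(|A|+|B|)/2$. We
apply this to the in-neighbors and out-neighbors of each vertex of the spanner
and add up.

\paragraph{Comparison with earlier proofs.}
A combinatorial argument in~\cite{BGJJRW} gives a bound weaker
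than~\eqref{eq:old}; see Table~\ref{table:results}. Berman \etal~\cite{BBGRWY}
first move all Steiner vertices into the grid. They then build a dual solution to
a linear program. Each comparable pair is weighted by the inverse volume of its
box, and this weight is divided between the two edges of every possible path. The
load on an edge is compared with a $d$-dimensional integral, which is estimated
after two changes of variables. We keep their idea of inverse-volume weights and
need none of the other steps.

The closest argument we know is due to Wang~\cite{Wang}, who determines the order
of two-hop distance labelings of undirected grids with arbitrary hubs. Wang uses
the nonnegative kernel $1/|x-y|$ in each coordinate, tracing such weights to
Fredman~\cite{Fredman}, and bounds the weight collected by a hub by a spectral
norm times $(|A|+|B|)/2$. Our count has the same form. However, that kernel has
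norm of order $\log m$, so it must first be restricted to the pairs that one hub
can serve. The argument therefore describes these sets of pairs on a line, bounds
the norm of each restriction, and proves that the bounds multiply over
coordinates. (Wang develops these tools for general metrics.)

Our simplification is to {\em keep the sign} of $1/(v_j-u_j)$. Negative weights
are harmless, because a spanner never connects a pair of negative weight. In
return, the signed kernel is bounded without any restriction. We never ask where
a vertex lies or which pairs it can serve, all $d$ coordinates are treated at
once, and the required inequality (Lemma~\ref{lem:product}) is proved in a few
lines. That inequality is classical. It is a $d$-dimensional case of Hilbert's
inequality with Schur's constant~\cite{Schur}, and its proof by a sawtooth
function is Toeplitz's (\cite{Toeplitz}; see~\cite[Chapter~10]{Steele}). Our
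contribution is the observation that its signed form gives~\eqref{eq:old}
directly.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
 & Prior bounds & Bounds proved here\\
\hline\hline
Lower & $\Omega\big(\log_2^d m/(2d\log\log m)^{d-1}\big)$ \hfill\cite{BGJJRW}
      & $(h_m-1)^d/(\pi^d+1)$\\
      & $\Omega\big((\ln m-1)^d/(4\pi)^d\big)$ \hfill\cite{BBGRWY} & \\
\hline
Upper & $\log_2^d m$ \hfill\cite{BGJJRW}
      & $e^{O(\sqrt d)}(\ln m+5)^{d+1}/\pi^d$\\
\hline
\end{tabular}
\caption{Bounds on $S_2(\calh_{m,d})/m^d$ for $m\geq3$.}\label{table:results}
\end{table}

\paragraph{Optimality of the constant.}
The short proof gives the right base of the exponential.

\begin{theorem}\label{thm:upper}
For all $m\geq2$ and $d\geq1$, the hypergrid $\calh_{m,d}$ has a 2-TC-spanner
with at most
$\displaystyle 16\,d\,e^{6\sqrt d}\,\ln m\cdot\frac{m^d(\ln m+5)^d}{\pi^d}$ edges.
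\end{theorem}

Consequently, \eqref{eq:old} cannot hold uniformly in $m$ and $d$ with $4\pi$
replaced by a positive constant $\beta<\pi$. To see this, fix $m$ with
$(\ln m-1)/\beta>(\ln m+5)/\pi$ and let $d$ grow. The regime of fixed $m$ and
large $d$ was studied in~\cite{BGJJRW}, and Ye~\cite{Ye} characterizes the growth
rate of rectangle covers for powers of an arbitrary relation. For the hypergrid,
our two theorems place the rate explicitly at $m(\ln m+O(1))/\pi$.

\paragraph{Larger stretch.}
Berman \etal\ also prove a lower bound for $k\geq3$
\cite[Theorem~1.3]{BBGRWY}, which we restate.

\begin{theorem}[\cite{BBGRWY}]\label{thm:k}
Fix $d\geq2$. For every large $n$, some $n$-element poset $G$ of dimension $d$
satisfies $S_k(G)=\Omega(n\log^{\lceil(d-1)/k\rceil}n)$ for all $k\geq3$.
\end{theorem}

Our proof keeps their charging scheme and their way of assigning coordinates to
Steiner vertices. It replaces their random poset by the Halton--Hammersley point
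set~\cite{Halton}, a familiar tool in lower bounds for range
searching~\cite{Chazelle}. The Chinese remainder theorem then takes the place of
the box partitions and the probabilistic analysis.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains notation and one observation.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:grid}, and its proof uses
nothing that comes later. Theorem~\ref{thm:k} is proved in Section~\ref{sec:k},
and Theorem~\ref{thm:upper} in Appendix~\ref{app:upper}.

\subsection{Applications}
Two applications motivate these bounds in~\cite{BBGRWY}. In property
reconstruction, nonadaptive local filters with few lookups, for
monotonicity~\cite{BGJJRW} or for the Lipschitz property~\cite{JR}, yield sparse
2-TC-spanners of $\calh_{m,d}$. In key management for access
hierarchies~\cite{ABFF}, the edges of a Steiner $k$-TC-spanner account for the
public storage, and $k$ bounds the number of steps needed to derive a key.
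Theorem~\ref{thm:main} can be used in place of~\eqref{eq:old} in both.

\section{Definitions and an Observation}\label{sec:prelim}
We identify a directed acyclic graph with its reachability order $\preceq$, and
use $\prec$ for the strict order. In $\calh_{m,d}$, the relation $u\preceq v$
means that $u_j\leq v_j$ for all $j\in[d]$. The {\em dimension} of a poset is the
least number of linear orders whose intersection is $\preceq$; equivalently, it
is the least $d$ for which the poset embeds in some $\calh_{m,d}$.

\begin{observation}\label{obs:cover}
Let $H$ be a Steiner 2-TC-spanner of a poset on $V$. For $w\in V_H$, let
$A_w=\{u\in V:(u,w)\in E_H\}$ and $B_w=\{v\in V:(w,v)\in E_H\}$. Then
\begin{enumerate}
\item[(a)] each pair $u\prec v$ is an edge of $H$ or belongs to some
$A_w\times B_w$;
\item[(b)] each pair $(u,v)\in A_w\times B_w$ satisfies $u\preceq v$;
\item[(c)] $\sum_{w\in V_H}(|A_w|+|B_w|)\leq2|E_H|$.
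\end{enumerate}
\end{observation}
\begin{proof}
Items (a) and (b) follow from the two requirements of
Definition~\ref{def:spanner}. In (c), an edge is counted at most once at each of
its ends.
\end{proof}

\section{The Lower Bound for Steiner 2-TC-spanners of the Hypergrid}
\label{sec:grid}
We prove Theorem~\ref{thm:main} in three steps.

\paragraph{Step 1: the weights.}
Let $\kappa(r)=1/r$ for every nonzero integer $r$, and let $\kappa(0)=0$. For all
$u,v\in[m]^d$, comparable or not, define
\[
y(u,v)=\prod_{j=1}^d\kappa(v_j-u_j).
\]
Then $y(u,u)=0$, and $0\leq y(u,v)\leq1$ whenever $u\preceq v$. In each
coordinate, a difference $r\in[m]$ occurs for $m-r$ pairs of values, so
\begin{equation}\label{eq:total}
\sum_{u\prec v}y(u,v)=\Big(\sum_{r=1}^{m}\frac{m-r}{r}\Big)^d=m^d(h_m-1)^d.
\end{equation}

\paragraph{Step 2: the weight of a product set.}
The next bound makes no reference to the order.

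\begin{lemma}\label{lem:product}
For all $A,B\subseteq[m]^d$, we have
$\displaystyle\sum_{u\in A,\,v\in B}y(u,v)\leq\pi^d\,\frac{|A|+|B|}{2}$.
\end{lemma}
\begin{proof}
For every integer $r$,
\[
\kappa(r)=\int_0^1\pi i\,(2t-1)\,e^{2\pi irt}\,dt.
\]
Indeed, both sides vanish for $r=0$, and for $r\neq0$ integration by parts leaves
only $\big[(2t-1)e^{2\pi irt}/(2r)\big]_0^1=1/r$. Multiplying over the
coordinates gives $y(u,v)=\int\phi(t)\,e^{2\pi i(v-u)\cdot t}\,dt$, where the
integral is now over $[0,1]^d$ and $\phi(t)=\prod_j\pi i(2t_j-1)$ satisfies
$|\phi|\leq\pi^d$.

Put $F_A(t)=\sum_{u\in A}e^{2\pi iu\cdot t}$. Its terms are orthonormal on
$[0,1]^d$, so $\int|F_A|^2=|A|$, and likewise for $B$. Hence
\[
\sum_{u\in A,\,v\in B}y(u,v)=\int\phi\,\overline{F_A}\,F_B
\leq\pi^d\int\frac{|F_A|^2+|F_B|^2}{2}=\pi^d\,\frac{|A|+|B|}{2}.\qedhere
\]
\end{proof}

\paragraph{Step 3: the count.}
Let $H$ be a Steiner 2-TC-spanner of $\calh_{m,d}$. The pairs $u\prec v$ that are
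edges of $H$ have total weight at most $|E_H|$. By
Observation~\ref{obs:cover}(a), the sets $A_w\times B_w$ cover the remaining
pairs $u\prec v$, and by (b) they contain no pair of negative weight.
Using~\eqref{eq:total}, then Lemma~\ref{lem:product} and (c), we get
\[
m^d(h_m-1)^d\ \leq\ |E_H|+\sum_{w\in V_H}\ \sum_{u\in A_w,\,v\in B_w}y(u,v)
\ \leq\ (1+\pi^d)\,|E_H|.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{The Lower Bound for Steiner $k$-TC-spanners for $k>2$}\label{sec:k}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
It suffices to find a poset of dimension at most $d$. Placing a copy of
$\calh_{2,d}$ above all of its elements then makes the dimension exactly $d$,
adds only $2^d$ elements, and does not decrease $S_k$.

\medskip\noindent{\bf The poset.}
Let $p_1,\dots,p_{d-1}$ be the first $d-1$ primes, let $P$ be their product, and
let $\ell=\lfloor\log_P(n/2)\rfloor$. For $x\in V=\{0,\dots,n-1\}$, set
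$\sigma_0(x)=x$. For $j\in[d-1]$, let $\sigma_j(x)$ be the string of base-$p_j$
digits of $x$, starting with the least significant digit in position~0 and padded
with zeros. Strings are compared lexicographically. Define $G$ by letting
$x\preceq x'$ if $\sigma_j(x)\leq\sigma_j(x')$ for all $0\leq j<d$.

\medskip\noindent{\bf Jumps.}
Given $a\in\{0,\dots,\ell-1\}^{d-1}$, let $Q=\prod_jp_j^{a_j}$, so that
$PQ\leq n/2$. A {\em jump of type $a$} is a pair $(x,x+Q)$ of elements of $V$
such that $\sigma_j(x)$ has digit 0 in position $a_j$ for all $j\in[d-1]$. Since
$p_j^{a_j}$ is the exact power of $p_j$ dividing $Q$, the strings $\sigma_j(x)$
and $\sigma_j(x+Q)$ first differ in position $a_j$. Hence $x\prec x+Q$. By the
Chinese remainder theorem, exactly $Q$ of any $PQ$ consecutive values of $x$ meet
the digit conditions. So each of the $\ell^{d-1}$ types has at least
$Q\lfloor(n-Q)/(PQ)\rfloor\geq n/(4P)$ jumps.

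\medskip\noindent{\bf Charging jumps to edges.}
Let $H$ be a Steiner $k$-TC-spanner of $G$, and discard the vertices not
reachable from $V$. For $w\in V_H$, let $\sigma_j(w)$ be the maximum of
$\sigma_j(x)$ over all $x\in V$ that reach $w$. This agrees with the old
definition on $V$, and it is nondecreasing along edges.

For a jump $(x,x+Q)$ of type $a$, take a path of at most $k$ edges from $x$ to
$x+Q$. For each $j\in[d-1]$, monotonicity keeps the digits of $\sigma_j$ before
position $a_j$ constant along the path, while the digit in position $a_j$ changes
on some edge. Thus one edge $(w,w')$ changes this digit for at least
$s=\lceil(d-1)/k\rceil$ indices $j$. Charge the jump to that edge.

To recover the jump from $(w,w')$, first specify $s$ such indices, in at most
$2^{d-1}$ ways. For each of them, $a_j$ is the first position where $\sigma_j(w)$
and $\sigma_j(w')$ differ. Specify the other entries of $a$, in $\ell^{d-1-s}$
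ways. Now the strings $\sigma_j(w)$ determine $x$ modulo each $p_j^{a_j}$, hence
modulo $Q$, and $x\leq\sigma_0(w)\leq x+Q$ leaves at most two values of $x$. So
an edge is charged at most $2^d\ell^{d-1-s}$ times, and
$|E_H|\geq n\ell^s/(2^{d+2}P)=\Omega(n\log^sn)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ABFF}
M.~J. Atallah, M.~Blanton, N.~Fazio, and K.~B. Frikken.
Dynamic and efficient key management for access hierarchies.
{\em ACM Trans. Inf. Syst. Secur.}, 12(3), 2009.

\bibitem{BBGRWY}
P.~Berman, A.~Bhattacharyya, E.~Grigorescu, S.~Raskhodnikova, D.~P. Woodruff, and
G.~Yaroslavtsev.
Steiner transitive-closure spanners of $d$-dimensional posets.
arXiv:1011.6100, 2010. Theorem numbers refer to this version. Published as
``Steiner transitive-closure spanners of low-dimensional posets'' in
{\em ICALP}, 2011, and {\em Combinatorica}, 2014.

\bibitem{BGJJRW}
A.~Bhattacharyya, E.~Grigorescu, M.~Jha, K.~Jung, S.~Raskhodnikova, and D.~P.
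Woodruff.
Lower bounds for local monotonicity reconstruction from transitive-closure
spanners.
{\em SIAM J. Discrete Math.}, 26(2):618--646, 2012.

\bibitem{BGJRW}
A.~Bhattacharyya, E.~Grigorescu, K.~Jung, S.~Raskhodnikova, and D.~P. Woodruff.
Transitive-closure spanners.
In {\em SODA}, pages 932--941, 2009.

\bibitem{Chazelle}
B.~Chazelle.
Lower bounds for off-line range searching.
{\em Discrete Comput. Geom.}, 17(1):53--65, 1997.

\bibitem{DK}
M.~Dinitz and R.~Krauthgamer.
Fault-tolerant spanners: better and simpler.
In {\em PODC}, 2011.

\bibitem{FHU}
H.~Fichtenberger, M.~Henzinger, and J.~Upadhyay.
Constant matters: fine-grained error bound on differentially private continual
observation.
In {\em ICML}, 2023.

\bibitem{Fredman}
M.~L. Fredman.
A lower bound on the complexity of orthogonal range queries.
{\em J. ACM}, 28(4):696--705, 1981.

\bibitem{Halton}
J.~H. Halton.
On the efficiency of certain quasi-random sequences of points in evaluating
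multi-dimensional integrals.
{\em Numer. Math.}, 2:84--90, 1960.

\bibitem{JR}
M.~Jha and S.~Raskhodnikova.
Testing and reconstruction of Lipschitz functions with applications to data
privacy.
{\em SIAM J. Comput.}, 42(2):700--731, 2013.

\bibitem{Ras}
S.~Raskhodnikova.
Transitive-closure spanners: a survey.
In {\em Property Testing}, LNCS 6390, pages 167--196. Springer, 2010.

\bibitem{Schur}
I.~Schur.
Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen
Ver\"anderlichen.
{\em J. Reine Angew. Math.}, 140:1--28, 1911.

\bibitem{Steele}
J.~M. Steele.
{\em The Cauchy--Schwarz Master Class}.
Cambridge University Press, 2004.

\bibitem{Toeplitz}
O.~Toeplitz.
Zur Theorie der quadratischen Formen von unendlichvielen Ver\"anderlichen.
{\em Nachr. Ges. Wiss. G\"ottingen}, pages 489--506, 1910.

\bibitem{Wang}
S.~Wang.
The value of Steiner hubs in two-hop distance labeling.
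arXiv:2611.01106, 2026.

\bibitem{Ye}
L.~Ye.
New perspectives on depth-2 linear circuits.
arXiv:2612.05835, 2026.

\end{thebibliography}
}

\appendix
\section{Missing Proof from Section~\ref{sec:results}: The Constant $\pi$ Is
Optimal}\label{app:upper}
The construction combines two known devices: the square root of the triangular
all-ones matrix, used for example in private continual counting~\cite{FHU}, and
rounding with one random threshold per vertex, as in~\cite{DK}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c_a=\binom{2a}{a}4^{-a}$ for $a\geq0$. Since $\sum_ac_az^a=(1-z)^{-1/2}$,
\begin{equation}\label{eq:conv}
\sum_{a+b=r}c_ac_b=1\qquad\text{for all }r\geq0.
\end{equation}
Wallis's inequality states that $c_a^2\leq1/(\pi a)$ for $a\geq1$. It gives
$c_a^2\leq1/(a+1)$ for all $a\geq0$, and $\sum_{a<m}c_a^2\leq(\ln m+5)/\pi$. For
a vector $x$ of nonnegative integers, put $c(x)=\prod_jc_{x_j}$.

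Let $L=4d\,e^{6\sqrt d}\ln m$. Each $w\in[m]^d$ independently draws a threshold
$\tau_w$ with $\Pr[\tau_w>z]=e^{-Lz}$ for $z\geq0$. It adds the edge $(u,w)$ for
every $u\prec w$ with $c(w-u)^2\geq\tau_w$, and the edge $(w,v)$ for every
$v\succ w$ with $c(v-w)^2\geq\tau_w$. As $\Pr[\tau_w\leq z]\leq Lz$, the expected
number of edges is at most
\[
M=2L\,m^d(\ln m+5)^d/\pi^d.
\]

Fix $u\prec v$. The probability that no path of at most two edges leads from $u$
to $v$ is at most $e^{-L\mu}$, where
\[
\mu=\sum_{w:\,u\preceq w\preceq v}\min\{c(w-u)^2,\,c(v-w)^2\}.
\]
To bound $\mu$, choose $w$ between $u$ and $v$ with probability $c(w-u)c(v-w)$.
By~\eqref{eq:conv}, this is a probability distribution with independent
coordinates. Then $\mu=\E\,e^{-|Z|}$, where $Z=\sum_jZ_j$ and the variables
$Z_j=\ln(c_{w_j-u_j}/c_{v_j-w_j})$ are independent and symmetric about~0. With
$r=v_j-u_j$,
\[
1+\frac{\E Z_j^2}{8}\leq\E\cosh\frac{Z_j}{2}=\E\,e^{Z_j/2}
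=\sum_{a+b=r}c_a^{3/2}c_b^{1/2}
\leq\int_0^{r+1}\frac{dx}{x^{3/4}(r+1-x)^{1/4}}=\pi\sqrt2.
\]
The last inequality holds because on $(a,a+1)$ the integrand is at least
$(a+1)^{-3/4}(b+1)^{-1/4}$, and the integral is the beta integral $B(1/4,3/4)$.
Hence $\E Z_j^2\leq36$, so $\E|Z|\leq6\sqrt d$, and Jensen's inequality gives
$\mu\geq e^{-6\sqrt d}$.

Each pair therefore fails with probability at most $m^{-4d}$, and some pair fails
with probability at most $m^{-2d}\leq1/4$. By Markov's inequality, there are more
than $2M$ edges with probability at most $1/2$. All edges respect the order, so
some outcome is a 2-TC-spanner with at most $2M$ edges.
\end{proof}

\end{document}
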